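\documentclass[12pt,letterpaper]{scrartcl}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\usepackage[totalwidth=420pt,totalheight=590pt]{geometry}
\usepackage[shortlabels]{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\Vball}{\mathcal V}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Hit}{\operatorname{Hit}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\re}{\operatorname{Re}}
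\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\cH}{C_H}
\newcommand{\cball}{C_{\mathrm{ball}}}

\title{Volume Growth of Hitchin Moduli Spaces without Metric Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider the moduli space of trace-free rank-two Higgs bundles, with a fixed
determinant of odd degree, over a compact Riemann surface of genus $g\geq2$.
Cao showed that a ball of radius $R$ in the Hitchin metric has volume
asymptotic to
$$
\frac{2^{4g-3}\pi^{9g-9}}{(3g-3)!}\,R^{6g-6},
$$
and found the corresponding laws for Hamiltonian sublevel volumes and
exponentially weighted volumes. We give a short proof of all three results
that uses neither the semiflat metric nor orbifold reduction. Stokes' theorem
and a Chern--Weil calculation give the sublevel volumes. A monotonicity
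property of the scaling flow and Fatou's lemma then give the volumes of balls.
The method also improves the error for balls from $o(R^{6g-6})$ to
$O(R^{6g-7})$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

The moduli space of stable Higgs bundles carries the hyperk\"ahler metric
constructed by Hitchin \cite{Hitchin1987}, and it fibers over a vector space
with abelian varieties as generic fibers \cite{HitchinDuke,BNR1989}. Far out
along a generic scaling ray, the metric is close to an explicit semiflat model.
This is a deep analytic result; see Mazzeo--Swoboda--Weiss--Witt
\cite{MSWW2019} and Mochizuki \cite{Mochizuki}.

Cao \cite{Cao} recently determined the volume growth of the metric in rank two
and odd degree. That proof transfers Mochizuki's exponential estimate to odd
degree through a covering, and uses it both to measure scaling rays and to find
the periods of the K\"ahler form on a fiber. The coefficient is computed on
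Hausel's orbifold at infinity \cite{Hausel1998}, and is confirmed by the
residue formula of Chiarello--Hausel--Szenes \cite{CHS2020}. The purpose of
this paper is to prove the same theorem from the classical facts listed in
Section~\ref{sec:facts}, with no information on the asymptotic form of the
metric.

We keep the normalizations of \cite{Cao}. Let $X$ be a compact Riemann surface
of genus $g\geq2$, let $\Lambda$ be a Hermitian holomorphic line bundle of odd
degree on $X$, and put $k:=3g-3$.

\begin{definition}\label{def:moduli}
Let $\M$ be the moduli space of stable pairs $(E,\Phi)$, where $E$ has rank
two, $\det E\simeq\Lambda$, and $\Phi\in H^0(X,\End_0(E)\otimes K_X)$. Each
pair has a unique \emph{harmonic metric} $h$, which induces the given metric on
$\Lambda$ and whose Chern connection $D_h$ solves
$(F_{D_h}+[\Phi,\Phi^\dagger])_0=0$. The subscript denotes the trace-free
part. On harmonic representatives of tangent vectors, the \emph{Hitchin metric}
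$g_{L^2}$ is the real part of
\begin{equation}\label{eq:pairing}
\langle\tau_1,\tau_2\rangle
=2\ii\int_X\tr\bigl(\tau_1^{1,0}\wedge(\tau_2^{1,0})^\dagger
-\tau_1^{0,1}\wedge(\tau_2^{0,1})^\dagger\bigr).
\end{equation}
Its K\"ahler form for the Dolbeault complex structure $I$ is
$\omega_I=g_{L^2}(I\cdot,\cdot)$, its volume form is
$\dd V=\omega_I^{2k}/(2k)!$, and its distance is $d_{L^2}$.
\end{definition}

\begin{definition}\label{def:volumes}
Let $H:=\frac12\langle\Phi,\Phi\rangle$. For $p_0\in\M$, put
$$
A(s):=\Vol\{H\leq s\},\qquad
\Vball_{p_0}(R):=\Vol\{d_{L^2}(p_0,\cdot)<R\},
$$
$$
V_H(\varepsilon):=\int_\M\e^{-\varepsilon H}\,\dd V,\qquad
\cH:=\frac{2^{7g-6}\pi^{9g-9}}{(3g-3)!},\qquad
\cball:=2^{-k}\cH.
$$
\end{definition}

\begin{theorem}[{\cite[Theorem~1.5]{Cao}}]\label{thm:main}
For every $p_0\in\M$,
\begin{align}
A(s)&=\cH s^k+O(s^{k-1}) && (s\to\infty),\label{eq:sublevel}\\
\Vball_{p_0}(R)&=\cball R^{2k}+o(R^{2k}) && (R\to\infty),\label{eq:ball}\\
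V_H(\varepsilon)&=k!\,\cH\,\varepsilon^{-k}+O(\varepsilon^{-k+1})
&& (\varepsilon\downarrow0).\label{eq:weighted}
\end{align}
\end{theorem}

The main observation is that $t^{-1}\sqrt{2H(E,t\Phi)}$ is nonincreasing in $t$
and bounds the speed of the ray $t\mapsto(E,t\Phi)$. Hence distance and
$\sqrt{2H}$ grow at the same rate along every ray, including rays over the
discriminant. The value of this rate is never needed. Since the volume form is
homogeneous, Fatou's lemma then deduces \eqref{eq:ball} from
\eqref{eq:sublevel}. To prove \eqref{eq:sublevel}, we write down a primitive of
the volume form outside the nilpotent cone. This reduces the problem to the
volume of one Hitchin fiber, which is a characteristic number. The proof of the
theorem is complete at the end of Section~\ref{sec:balls}.
Section~\ref{sec:remainder} is a supplement that sharpens \eqref{eq:ball}.

Several ingredients come from earlier work, although we prove them here.
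Lemma~\ref{lem:basic}, the idea of comparing balls with sublevel sets, and the
statements of the two propositions in Section~\ref{sec:hamiltonian} are taken
from \cite{Cao}. Our primitive is the usual one from equivariant localization
\cite{BV1982}, and the polynomiality it yields is an instance of the
Duistermaat--Heckman theorem \cite{DH1982}. Expressing the K\"ahler form as a
fiber integral goes back to Atiyah--Bott \cite{AB1983}; for Higgs bundles see
Biswas--Schumacher \cite{BS2006}. De Cataldo--Hausel--Migliorini
\cite[Section~5.1]{dCHM2012} restrict universal classes to Hitchin fibers by
Grothendieck--Riemann--Roch, as we do.

\subsection{Classical facts about the Hitchin system}\label{sec:facts}

For $t>0$, let $\delta_t(E,\Phi)=(E,t\Phi)$, and let $\xi$ be the generator of
this flow in the variable $\log t$. The circle action
$\Phi\mapsto\e^{\ii\vartheta}\Phi$ has generator $K=I\xi$. The Hitchin map is
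$$
\Hit:\M\longrightarrow\B:=H^0(X,K_X^2)\simeq\mathbb C^k,
\qquad (E,\Phi)\longmapsto-\det\Phi.
$$
Let $\N:=\Hit^{-1}(0)$, and let $\B'\subset\B$ be the nonempty Zariski open set
of differentials with simple zeros. For the first two facts below see
\cite[Sections~4--9]{Hitchin1987}. For the third see
\cite{HitchinDuke,BNR1989} and, for the polarization,
\cite[Chapter~12]{BL2004}.

\begin{enumerate}[(F1)]
\item $\M$ is a connected hyperk\"ahler manifold of complex dimension $2k$.
Both $H$ and $\Hit$ are proper. The circle preserves $\omega_I$ and $H$, and
$\dd H=-\iota_K\omega_I$. The holomorphic symplectic form satisfies
$\delta_t^*\Omega_I=t\Omega_I$.

\item On a fixed Hermitian bundle with determinant $\Lambda$, the quotient of
the space of solutions $(D_h,\Phi)$ by unitary gauge transformations of
determinant one is $\M$. The pullback of $\omega_I$ to the space of solutions
is the restriction of the K\"ahler form of \eqref{eq:pairing}. Here
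$\tau^{0,1}$ is the variation of $D_h^{0,1}$ and $\tau^{1,0}$ is that of
$\Phi$. In a holomorphic family of stable pairs with fixed determinant, the
harmonic metric varies smoothly. (This is the implicit function theorem, the
linearized equation being invertible because stable pairs are simple.)

\item $\Hit$ is a submersion over $\B'$. For $q\in\B'$, the spectral curve
$p:S=\{\lambda^2=q\}\to X$ is a smooth connected double cover with $4g-4$
branch points. Put $\ell=\deg\Lambda+2g-2$. The map
$L\mapsto(p_*L,p_*\lambda)$ identifies
$$
P:=\{L\in\Pic^\ell(S):\det p_*L\simeq\Lambda\}
$$
with $\Hit^{-1}(q)$. The variety $P$ is a translate of the Prym variety. The
theta class of $\Pic^\ell(S)$ restricts to a polarization $\Theta$ on $P$ of
type $(1^{2g-3},2^g)$, so that $\int_P\Theta^k/k!=2^g$.
\end{enumerate}

\section{Radial geometry}\label{sec:radial}

\subsection{The gradient bound and homogeneity}

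Write $\rho:=\sqrt{2H}$ for the norm of the Higgs field.

\begin{lemma}\label{lem:basic}
We have $\xi=\nabla H$ and $|\xi|\leq\rho$. The function $\rho$ is
$1$-Lipschitz, and $\delta_t^*\dd V=t^{2k}\dd V$.
\end{lemma}

\begin{proof}
By (F1), $\dd H=-\omega_I(I\xi,\cdot)=g_{L^2}(\xi,\cdot)$. For a harmonic
representative $\tau$,
$$
|\dd H(\tau)|=|\re\langle\Phi,\tau^{1,0}\rangle|\leq\rho\,|\tau|,
$$
so $|\xi|\leq\rho$. Thus $\sqrt{2H+\varepsilon}$ has gradient of norm at most
one for each $\varepsilon>0$, and its limit $\rho$ is $1$-Lipschitz. Finally, a
hyperk\"ahler volume form is a constant multiple of
$\Omega_I^k\wedge\overline\Omega_I^{\,k}$, which has weight $2k$ by (F1).
\end{proof}

\subsection{Monotonicity along scaling rays}

Fix $p_0\in\M$. For $t>0$ and $x\in\M$, define
$$
\rho_t(x):=\frac{\rho(\delta_tx)}{t},
\qquad
d_t(x):=\frac{d_{L^2}(p_0,\delta_tx)}{t}.
$$

\begin{lemma}\label{lem:rays}
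For every $x\in\M$, the function $t\mapsto\rho_t(x)$ is nonincreasing. If
$m(x)\geq0$ denotes its limit as $t\to\infty$, then $d_t(x)\to m(x)$.
\end{lemma}

\begin{proof}
The ray $t\mapsto\delta_tx$ has velocity $\xi/t$. By Lemma~\ref{lem:basic},
$$
t\frac{\dd}{\dd t}H(\delta_tx)=|\xi|^2\leq2H(\delta_tx),
$$
so $\rho_t(x)^2=2t^{-2}H(\delta_tx)$ is nonincreasing. The speed of the ray is
$|\xi|/t\leq\rho_t(x)$. Therefore
\begin{equation}\label{eq:length}
R\,d_R(x)\leq t\,d_t(x)+\int_t^R\rho_u(x)\,\dd u
\qquad(0<t\leq R).
\end{equation}
Taking $t=1$ and dividing by $R$ gives $\limsup d_R(x)\leq m(x)$. The Lipschitz
bound $d_R(x)\geq\rho_R(x)-\rho(p_0)/R$ gives $\liminf d_R(x)\geq m(x)$.
\end{proof}

\section{Hamiltonian volumes and the Prym coefficient}\label{sec:hamiltonian}

For $q\in\B'$, let
$$
v:=\int_{\Hit^{-1}(q)}\frac{\omega_I^k}{k!}.
$$
This number does not depend on $q$, because $\omega_I$ is closed and $\Hit$ is
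a proper submersion over the connected set $\B'$.

\subsection{A primitive of the volume form}

\begin{proposition}\label{prop:polynomial}
For large $s$, the function $A(s)$ is a polynomial of degree $k$ with leading
coefficient $\pi^kv/k!$.
\end{proposition}

\begin{proof}
Choose linear coordinates $z_j=x_j+\ii y_j$ on $\B$, and set
$$
\beta_0:=\frac{1}{2|z|^2}\sum_j(x_j\,\dd y_j-y_j\,\dd x_j)
\quad\text{on }\B\setminus\{0\}.
$$
The form $\dd\beta_0$ is pulled back from $\mathbb P^{k-1}$, so
$(\dd\beta_0)^k=0$. On $\M\setminus\N$, define
$$
\beta:=\Hit^*\beta_0,
\qquad
\sigma:=\omega_I-\dd(H\beta).
$$
The circle acts on $\B$ with weight two, so $\beta$ is invariant and
$\beta(K)=1$. In particular, $K$ and $\dd H$ have no zeros outside $\N$.
Cartan's formula gives $\iota_K\dd\beta=0$ and
$\iota_K\sigma=-\dd H+\dd H=0$. A form of top degree annihilated by a nonzero
vector vanishes, so $(\dd\beta)^j\wedge\sigma^{2k-j}=0$ for $0\leq j\leq2k$.
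Hence $\sigma^{2k}=0$, and the forms
$$
\alpha_j:=\beta\wedge(\dd\beta)^{j-1}\wedge\sigma^{2k-j}
\qquad(1\leq j\leq2k)
$$
are closed. They vanish for $j>k$. Since
$(\dd(H\beta))^j=\dd\bigl(H^j\beta\wedge(\dd\beta)^{j-1}\bigr)$, the binomial
expansion of $\omega_I^{2k}=(\sigma+\dd(H\beta))^{2k}$ reads
\begin{equation}\label{eq:primitive}
\dd V=\sum_{j=1}^k\frac{\dd(H^j\alpha_j)}{j!\,(2k-j)!}
\quad\text{on }\M\setminus\N.
\end{equation}

Let $\chi_0$ be a smooth function on $\B$, supported in $\{|z|<1\}$ and equal
to one near the origin. Then $\chi:=\chi_0\circ\Hit$ has compact support.
Choose $s_0$ larger than the maximum of $H$ on this support. For $s\geq s_0$,
Stokes' theorem for the smooth form $(1-\chi)\alpha_j$ on the compact domain
$\{H\leq s\}$ gives
$$
\int_{\{H=s\}}\alpha_j=-\int_\M\dd\chi\wedge\alpha_j=:c_j,
$$
which is independent of $s$. Integrating \eqref{eq:primitive} over
$\{s_0\leq H\leq s\}$, we obtain
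$$
A(s)=A(s_0)+\sum_{j=1}^k\frac{c_j\,(s^j-s_0^j)}{j!\,(2k-j)!}.
$$

It remains to find $c_k=\int_\M\Hit^*\mu\wedge\sigma^k$, where
$\mu:=-\dd\chi_0\wedge\beta_0\wedge(\dd\beta_0)^{k-1}$. Two applications of
Stokes' theorem in $\B$ give
$$
\int_\B\mu
=\int_{|z|=1}\beta_0\wedge(\dd\beta_0)^{k-1}
=\int_{|z|\leq1}\Bigl(\sum_j\dd x_j\wedge\dd y_j\Bigr)^k
=\pi^k.
$$
The complement of $\Hit^{-1}(\B')$ is a proper analytic subset of $\M$, so it
has measure zero. On each fiber over $\B'$, the form $\beta$ restricts to zero,
and hence $\sigma$ restricts to $\omega_I$. Fubini's theorem yields
$c_k=\pi^k\,k!\,v$. The coefficient of $s^k$ is therefore
$c_k/(k!)^2=\pi^kv/k!$.
\end{proof}

\subsection{The volume of a Hitchin fiber}

We first rewrite $\omega_I$ in terms of the connection
$D:=D_h+\Phi+\Phi^\dagger$, which is projectively flat by Hitchin's equations.
A variation $\tau$ of a solution changes $D$ by $\dot D=a+\psi$, where
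$a=\tau^{0,1}-(\tau^{0,1})^\dagger$ is skew-Hermitian and
$\psi=\tau^{1,0}+(\tau^{1,0})^\dagger$ is Hermitian. By (F2) and
\eqref{eq:pairing}, any two such variations, harmonic or not, satisfy
\begin{equation}\label{eq:omega}
\begin{aligned}
\omega_I(\tau_1,\tau_2)
=\re\langle\ii\tau_1,\tau_2\rangle
&=-\int_X\tr(a_1\wedge a_2+\psi_1\wedge\psi_2)\\
&=-\re\int_X\tr(\dot D_1\wedge\dot D_2).
\end{aligned}
\end{equation}
The last equality holds because the cross terms are purely imaginary.

\begin{proposition}\label{prop:fiber}
In the notation of (F3), $[\omega_I|_P]=4\pi^2\Theta$. Hence
$v=2^g(4\pi^2)^k$.
\end{proposition}

\begin{proof}
We compute $\ch_2$ of the family of bundles parametrized by $P$ in two ways.
Let $\eta_S$ and $\eta_X$ be the classes of a point in $S$ and $X$. Let
$\mathcal L$ be the Poincar\'e bundle on $P\times S$, normalized to be trivial
over $P\times\{\mathrm{pt}\}$. By \cite[Chapter~VIII, \S2]{ACGH},
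$$
\ch(\mathcal L)=1+\ell\,\eta_S+\gamma-\Theta\,\eta_S,
\qquad \gamma\in H^1(P)\otimes H^1(S).
$$
The map $f=\id\times p$ has relative Todd class $1-(2g-2)\eta_S$. For
$\mathbb E:=f_*\mathcal L$, Grothendieck--Riemann--Roch gives
\begin{equation}\label{eq:GRR}
\ch(\mathbb E)=2+(\deg\Lambda)\,\eta_X+f_*\gamma-\Theta\,\eta_X.
\end{equation}
By the seesaw principle, $\det\mathbb E\simeq N\boxtimes\Lambda$ for a line
bundle $N$ on $P$. Since $c_1(\mathbb E)$ has no component in $H^2(P)$, we have
$N\in\Pic^0(P)$. Twisting $\mathbb E$ by a square root of $N^{-1}$ changes
neither \eqref{eq:GRR} nor the Higgs bundles on the slices $\{L\}\times X$. We
may thus assume that $\det\mathbb E$ is the pullback of $\Lambda$.

By (F2), the harmonic metrics on the slices form a smooth metric on
$\mathbb E$. Add $\Phi+\Phi^\dagger$ to its Chern connection, and let
$\mathbb F$ be the curvature of the resulting connection on $P\times X$. Then
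$\mathbb F=\mathbb F_0+\frac12F_\Lambda\id$, where the curvature $F_\Lambda$ of
$\Lambda$ is pulled back from $X$. Hence
$\tr\mathbb F^2=\tr\mathbb F_0^2$. Projective flatness says that $\mathbb F_0$
restricts to zero on every slice. In local real coordinates $u^i$ on $P$, it
follows that
$$
\mathbb F_0=\sum_i\dd u^i\wedge\dot D_i
+\sum_{i<j}G_{ij}\,\dd u^i\wedge\dd u^j
$$
for some endomorphisms $G_{ij}$. Here $\dot D_i$ is the derivative of $D$ along
the $i$th coordinate line, once the slices have been identified by parallel
transport along that line. This transport is unitary and preserves the
determinant, because $\Phi+\Phi^\dagger$ has no component along $P$. So
$\dot D_i$ is a variation of solutions representing $\partial/\partial u^i$.
Only the first sum contributes to the integral of $\tr\mathbb F_0^2$ over $X$,
and \eqref{eq:omega} gives
$$
\re\int_X\tr\mathbb F^2
=-\sum_{i,j}\Bigl(\re\int_X\tr(\dot D_i\wedge\dot D_j)\Bigr)\,
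\dd u^i\wedge\dd u^j
=2\,\omega_I|_P.
$$
On the other hand, Chern--Weil theory and \eqref{eq:GRR} give
$$
[\tr\mathbb F^2]=-8\pi^2\ch_2(\mathbb E)=8\pi^2\,\Theta\,\eta_X.
$$
Thus $[\omega_I|_P]=4\pi^2\Theta$, and the value of $v$ follows from (F3).
\end{proof}

\begin{corollary}\label{cor:sublevel}
The asymptotic formula \eqref{eq:sublevel} holds.
\end{corollary}

\begin{proof}
By the two propositions, $A(s)$ is eventually a polynomial of degree $k$ with
leading coefficient $2^{g+2k}\pi^{3k}/k!=\cH$.
\end{proof}

\section{Geodesic balls and weighted volumes}\label{sec:balls}

\subsection{Geodesic balls}

Let $W(r):=\Vol\{\rho<r\}$. High level sets of $H$ are smooth hypersurfaces, so
$W(r)=A(r^2/2)$ for large $r$. Corollary~\ref{cor:sublevel} gives
\begin{equation}\label{eq:W}
W(r)=\cball r^{2k}+O(1+r^{2k-2})\qquad(r>0).
\end{equation}
Since $\rho$ is $1$-Lipschitz, $\Vball_{p_0}(R)\leq W(R+\rho(p_0))$. Hence
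\begin{equation}\label{eq:upper}
\Vball_{p_0}(R)\leq\cball R^{2k}+O(R^{2k-1}).
\end{equation}

For the lower bound, homogeneity of $\dd V$ gives
\begin{equation}\label{eq:rescale}
\Vol\{\rho_t<r\}=t^{-2k}W(tr),
\qquad
\Vol\{d_t<r\}=t^{-2k}\Vball_{p_0}(tr).
\end{equation}
By Lemma~\ref{lem:rays}, the sets $\{\rho_t<r\}$ increase to $\{m<r\}$ as
$t\to\infty$. Thus
\begin{equation}\label{eq:m}
\Vol\{m<r\}=\cball r^{2k}.
\end{equation}
By the same lemma, each point of $\{m<1\}$ lies in $\{d_R<1\}$ for all large
$R$. Fatou's lemma now gives
$$
\liminf_{R\to\infty}R^{-2k}\Vball_{p_0}(R)
=\liminf_{R\to\infty}\Vol\{d_R<1\}
\geq\Vol\{m<1\}=\cball.
$$
With \eqref{eq:upper}, this establishes \eqref{eq:ball}.

\subsection{Exponentially weighted volume}

By Corollary~\ref{cor:sublevel}, $A(s)=\cH s^k+O(1+s^{k-1})$ on all of
$[0,\infty)$. Tonelli's theorem gives, as $\varepsilon\downarrow0$,
$$
V_H(\varepsilon)
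=\varepsilon\int_0^\infty\e^{-\varepsilon s}A(s)\,\dd s
=k!\,\cH\,\varepsilon^{-k}+O(\varepsilon^{-k+1}).
$$
This is \eqref{eq:weighted}, and Theorem~\ref{thm:main} is proved. \qed

\section{A sharper remainder}\label{sec:remainder}

The argument for balls used only the leading term of \eqref{eq:W}. Keeping the
error term gives more.

\begin{proposition}
For every $p_0\in\M$, we have $\Vball_{p_0}(R)=\cball R^{2k}+O(R^{2k-1})$. If
$H(p_0)=0$, then $R^{-2k}\Vball_{p_0}(R)$ is nondecreasing in $R$.
\end{proposition}

\begin{proof}
By the triangle inequality, it suffices to treat one center, so let
$H(p_0)=0$. Then $m\leq\rho_t\leq d_t$. For $t\leq R$, inequality
\eqref{eq:length} gives $R\,d_R\leq t\,d_t+(R-t)\rho_t\leq R\,d_t$. Hence
$$
w(R):=R^{-2k}\Vball_{p_0}(R)=\Vol\{d_R<1\}
$$
is nondecreasing, and its limit is $\cball$.

As in \cite{Cao}, the pointwise bound $|\det\Phi|\leq|\Phi|^2$ gives
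$\|\Hit\|_{L^1}\leq C\rho^2$ for a constant $C$. Apply this at $\delta_tx$,
divide by $t^2$, and let $t\to\infty$ to obtain $\|\Hit\|_{L^1}\leq Cm^2$. So
$U:=\{m<1\}$ is relatively compact. Let $b:=\sup_U\rho$. For $t\geq1$ we have
$\rho_t\leq b$ on $U$, and \eqref{eq:W}, \eqref{eq:rescale} and \eqref{eq:m}
give
$$
\begin{aligned}
\int_U(\rho_t-m)\,\dd V
&\leq\int_0^b\Vol\{m<r\leq\rho_t\}\,\dd r\\
&=\int_0^b\bigl(\cball r^{2k}-t^{-2k}W(tr)\bigr)\,\dd r=O(t^{-2}).
\end{aligned}
$$
By \eqref{eq:length}, $R(d_R-m)\leq d_1+\int_1^\infty(\rho_t-m)\,\dd t$ for
$R\geq1$. The right side is therefore integrable on $U$, so
$\int_U(d_R-m)\,\dd V=O(R^{-1})$. Finally, the monotonicity of $w$ gives
$$
\begin{aligned}
\int_U(d_R-m)\,\dd V
&\geq\int_0^1\Vol\{m<r\leq d_R\}\,\dd r\\
&=\int_0^1r^{2k}\bigl(\cball-w(rR)\bigr)\,\dd r
\geq\frac{\cball-w(R)}{2k+1}.
\end{aligned}
$$
Thus $0\leq\cball-w(R)=O(R^{-1})$.
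\end{proof}

\end{document}
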